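\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\MH}{\operatorname{MH}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\sh}{\operatorname{sh}}
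\newcommand{\rank}{\operatorname{rank}}

\title{Discrete causal posets and twists of the magnitude homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Whitney twist along an edge does not change the magnitude homotopy type of a graph. In particular it preserves integral magnitude homology, which answers a question of Hepworth and Willerton. The proof models the magnitude homotopy type on the discrete spacetime $X\times\Z$, where the twist can be performed at one instant of time after another.

We also answer, in the negative, the question of Tajima and Yoshinaga whether the same holds for sycamore twists. The magnitude homology in degree $k$ is preserved by all sycamore twists if and only if $k\leq 1$, and there is a counterexample with five points. Among complete graphs with a nontrivial automorphism, the edge is the only one along which every sycamore twist of graphs preserves magnitude homology.
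\end{abstract}

\tableofcontents

\section{Introduction}

Magnitude is a numerical invariant of metric spaces, defined by Leinster \cite{Lei-met}, which behaves in many ways like cardinality. One of its less expected properties concerns gluing. Two graphs, each with a distinguished edge, can be glued along these edges in two ways, and the results are said to differ by a \emph{Whitney twist along an edge}. Leinster proved that they have the same magnitude \cite[Theorem 5.2]{L}. He also showed that this can fail when the two gluing vertices are not adjacent.

Magnitude was categorified by the magnitude homology $\MH^\ell_k$ of Hepworth--Willerton \cite{HW} and Leinster--Shulman \cite{LS}. Hepworth and Willerton asked whether Leinster's theorem lifts to an isomorphism of magnitude homology groups. Their Mayer--Vietoris theorem, extended to metric spaces in \cite{BK}, gives such an isomorphism when one of the two pieces projects onto the edge. Roff \cite{roff} introduced the larger class of \emph{sycamore twists} of graphs and showed by a homological argument that they preserve magnitude. That argument does not compare the homology groups.

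The magnitude homology is the reduced homology of a pointed CW complex $\calM^\ell(X)$, which appears in \cite{HW, BK}. Following Asao--Izumihara \cite{AI}, Tajima and Yoshinaga \cite{TY} described it by the causal order on $X\times\R$ and named it the \emph{magnitude homotopy type}. For metric spaces $X$ and $Y$ differing by a sycamore twist, they found Morse matchings on $\calM^\ell(X)$ and $\calM^\ell(Y)$ with the same number of critical cells in each dimension. Hence finite $X$ and $Y$ have the same magnitude. They left open whether the homology groups, or the homotopy types, agree \cite[\S 5.4]{TY}. (Homological invariance is asserted in passing in the introduction of \cite{MS}, but we know of no proof for either kind of twist.)

The purpose of this paper is to settle these questions. Our results are as follows.
\begin{itemize}
\item
If $X$ and $Y$ differ by a Whitney twist along an edge, then $\calM^\ell(X)\simeq\calM^\ell(Y)$ for every $\ell$, and so $\MH^\ell_k(X)\cong\MH^\ell_k(Y)$ for all $k$ and $\ell$. This holds for all graphs, finite or not, and for all metric spaces with integer distances (Theorem \ref{thm:whitney}).
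\item
Every sycamore twist preserves $\MH^\ell_0$ and $\MH^\ell_1$ (Proposition \ref{prop:low}). This range is optimal: for each $k\geq 2$, some sycamore twist of finite metric spaces changes $\MH_k^\ell$ for some $\ell$. For $k=2$, five points suffice (Theorem \ref{thm:five}).
\item
Invariance also fails for sycamore twists of graphs. For every $n\geq 3$ and every nontrivial automorphism $\alpha$ of the complete graph $K_n$, some sycamore twist of finite graphs along $(K_n,\alpha)$ changes $\MH^5_3$ (Theorem \ref{thm:clique}).
\end{itemize}

The idea behind the first result is the following. For an edge $K=\{p,q\}$, the order complex of the causal poset $K\times\Z$ is a join of $0$-spheres $\{(p,t),(q,t)\}$, one for each time $t$. The twist reflects all of them, and we reflect them one at a time. Reflecting a single $0$-sphere amounts to cutting our space along a suspension and regluing it by a map of degree $-1$. The last point of a path provides a second suspension coordinate, and this coordinate absorbs the sign.

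The paper is organized as follows. In \S\ref{sec:pre} we recall the definitions and a form of discrete Morse theory. In \S\ref{sec:discrete} we construct models of the magnitude homotopy type on $X\times\Z$. Whitney twists are treated in \S\ref{sec:whitney} and sycamore twists in \S\ref{sec:sycamore}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Relative simplicial complexes}

By a \emph{family} we mean a collection of finite sets of bounded size. A family $\calF$ is \emph{convex} if $\rho\subset\sigma\subset\tau$ and $\rho,\tau\in\calF$ imply $\sigma\in\calF$. Equivalently, $\calF=\Delta\smallsetminus\Delta_0$ for simplicial complexes $\Delta_0\subset\Delta$. We put
\[
\|\calF\|:=|\Delta|/|\Delta_0|.
\]
If $\emptyset\notin\calF$, this is a pointed CW complex with one cell for each member of $\calF$ besides the base point, and it depends only on $\calF$. If $\emptyset\in\calF$, then $\Delta_0$ has no simplices at all, and $\|\calF\|$ means $|\Delta|$, with no base point added. This second case occurs only in the proof of Lemma \ref{lem:reflection}.

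A subfamily $\calE\subset\calF$ is \emph{closed} if every member of $\calF$ contained in a member of $\calE$ belongs to $\calE$. Then $\|\calE\|$ is a subcomplex of $\|\calF\|$, with quotient $\|\calF\smallsetminus\calE\|$ if $\calE\neq\emptyset$. The complement of a closed subfamily is called \emph{upward closed}.

The next lemma is a standard form of discrete Morse theory (compare \cite[Chapter 11]{K}). We include a proof because our complexes may be infinite.

\begin{lemma}
\label{lem:cancel}
Let $\calE$ be closed in a convex family $\calF$ of nonempty sets. Suppose that each $\sigma\in\calF\smallsetminus\calE$ is assigned a subset $c(\sigma)\subset\sigma$ and a vertex $w(\sigma)$, depending only on $c(\sigma)$, such that
\begin{itemize}
\item[(i)] $\rho\subset\sigma$ implies $c(\rho)\subset c(\sigma)$;
\item[(ii)] the symmetric difference $\sigma\triangle\{w(\sigma)\}$ belongs to $\calF\smallsetminus\calE$ and has the same value of $c$ as $\sigma$.
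\end{itemize}
Then $\|\calE\|$ is a deformation retract of $\|\calF\|$.
\end{lemma}

\begin{proof}
By (ii), $\calF\smallsetminus\calE$ is partitioned into pairs $\{\sigma,\sigma\cup\{w\}\}$ with $w=w(\sigma)\notin\sigma$. Give such a pair the height $(|c(\sigma)|,|\sigma|)$, and order heights lexicographically. Let $\rho\in\calF\smallsetminus\calE$ be a subset of $\sigma\cup\{w\}$ not in this pair. Either $c(\rho)\subsetneq c(\sigma)$, or $c(\rho)=c(\sigma)$ and $\rho\smallsetminus\{w\}\subsetneq\sigma$. In both cases $\rho$ belongs to a pair of smaller height. So attaching all pairs of a given height is a simultaneous elementary expansion. There are only finitely many heights.
\end{proof}

\subsection{Magnitude homology and magnitude homotopy type}

Let $X$ be a metric space. A point $z$ lies \emph{between} $x$ and $y$ if $z\notin\{x,y\}$ and $d(x,z)+d(z,y)=d(x,y)$. A \emph{sequence} of degree $k$ is a tuple $(x_0,\dots,x_k)$ with $x_{i-1}\neq x_i$, and its length is $\sum_i d(x_{i-1},x_i)$. The sequences of degree $k$ and length $\ell$ form a basis of $\MC^\ell_k(X)$. The boundary map is $\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if it lies between $x_{i-1}$ and $x_{i+1}$, and is zero otherwise. The homology of this complex is $\MH^\ell_k(X)$. The sequences from $a$ to $b$ span a direct summand $\MC^\ell_*(X;a,b)$, with homology $\MH^\ell_*(X;a,b)$.

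We call $(x,t)\in X\times\R$ an \emph{event} over $x$ at time $t$. The \emph{causal order} \cite[\S 3]{TY} is
\[
(x,s)\leq(y,t)\iff d(x,y)\leq t-s.
\]
A chain is \emph{light-like} if equality holds for any two consecutive events in it. The triangle inequality gives the following.
\begin{itemize}
\item[(L)] If $u<w<v$ and $\{u,v\}$ is light-like, then $\{u,w,v\}$ is light-like, and the point under $w$ lies between the points under $u$ and $v$.
\end{itemize}
Hence the light-like chains that start at time $0$ and end at time $\ell$ form a convex family $\calL^\ell(X)$. The \emph{magnitude homotopy type} is
\[
\calM^\ell(X)=\|\calL^\ell(X)\|=\bigvee_{a,b\in X}\calM^\ell(X;a,b),
\]
where the summand $\calM^\ell(X;a,b)$ consists of the chains from $(a,0)$ to $(b,\ell)$. Its reduced cellular chain complex is $\MC^\ell_*(X;a,b)$, so $\widetilde H_k(\calM^\ell(X))\cong\MH^\ell_k(X)$ \cite[\S 4.1]{TY}.

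A metric space is \emph{integral} if all its distances are integers. Graphs are assumed connected and carry the path metric on their vertex sets.

\subsection{Twists}

Let $G$ and $H$ be metric spaces with a common nonempty compact subspace $K$, and let $\alpha$ be an isometry of $K$ onto itself. Put $G^\circ=G\smallsetminus K$ and $H^\circ=H\smallsetminus K$. We define two metric spaces $X$ and $Y$ on the set $G\sqcup H^\circ$. Both restrict to the given metrics on $G$ and on $H^\circ$, and for $g\in G$, $h\in H^\circ$,
\begin{align*}
d_X(g,h)&=\min_{k\in K}\bigl(d_G(g,k)+d_H(k,h)\bigr),\\
d_Y(g,h)&=\min_{k\in K}\bigl(d_G(g,k)+d_H(\alpha(k),h)\bigr).
\end{align*}
A point $h\in H^\circ$ is \emph{biased} if there is $\pi(h)\in K$ with $d_H(k,h)=d_H(k,\pi(h))+d_H(\pi(h),h)$ for all $k\in K$. Let $H_0$ be the set of points of $H^\circ$ that are not biased.

\begin{definition}[{\cite{roff, TY}}]
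The spaces $X$ and $Y$ differ by a \emph{sycamore twist} along $(K,\alpha)$ if $d_H(k,h)=d_H(\alpha(k),h)$ for all $k\in K$ and $h\in H_0$.
\end{definition}

\begin{definition}
The spaces $X$ and $Y$ differ by a \emph{Whitney twist along an edge} if $G$ and $H$ are integral, $K=\{p,q\}$ with $d(p,q)=1$, and $\alpha$ exchanges $p$ and $q$.
\end{definition}

For graphs, this is the usual Whitney twist with adjacent gluing vertices. It is a sycamore twist, since each point of $H^\circ$ is biased or equidistant from $p$ and $q$.

\section{Discrete causal posets}
\label{sec:discrete}

In this section $X$ is integral and $\ell\in\Z_{\geq 0}$. We show that, once time is made discrete, one may add many chains that are not light-like to $\calL^\ell(X)$ without changing the homotopy type.

Let $f:X\to\Z_{\geq 0}$ be a $1$-Lipschitz function. The main case is $f=0$. Consider the poset
\[
P_f=\{(x,t)\in X\times\Z\mid f(x)\leq t\leq\ell\}.
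\]
Let $\calC_f$ be the family of chains in $P_f$ that end at time $\ell$. Let $\calL_f\subset\calC_f$ consist of the light-like chains that start at an event of the form $(x,f(x))$. Thus $\calL_0=\calL^\ell(X)$.

\begin{definition}
The \emph{tail} $\tl(\sigma)$ of $\sigma\in\calC_f$ is its longest light-like final segment.
\end{definition}

By (L), an inclusion $\rho\subset\sigma$ in $\calC_f$ implies $\tl(\rho)\subset\tl(\sigma)$.

\begin{proposition}
\label{prop:model}
Let $\calS\subset\calC_f$ be a convex family. Suppose that whether a chain $\sigma\in\calC_f$ belongs to $\calS$ depends only on $\tl(\sigma)$. Then $\|\calS\|\simeq\|\calS\cap\calL_f\|$.
\end{proposition}

\begin{proof}
If $(y,s)<(x,f(x))$ in $P_f$, then
\[
f(x)-s\leq f(x)-f(y)\leq d(y,x)\leq f(x)-s.
\]
So the pair is light-like and $s=f(y)$. It follows that $\sigma\in\calL_f$ if and only if $\tl(\sigma)$ contains an event of the form $(x,f(x))$. In particular $\calS\smallsetminus\calL_f$ is closed in $\calS$, and it suffices to show that $\|\calS\smallsetminus\calL_f\|$ is contractible.

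Let $\sigma\in\calS\smallsetminus\calL_f$, and let $(x,t)$ be the first event of its tail. Then $t>f(x)$, so $w(\sigma):=(x,t-1)$ lies in $P_f$. Suppose that $(y,s)$ immediately precedes $(x,t)$ in $\sigma$. Then $d(y,x)<t-s$, and integrality gives $(y,s)\leq w(\sigma)$. Hence $\sigma\cup\{w(\sigma)\}$ is a chain. No event $v\leq w(\sigma)$ forms a light-like pair with $(x,t)$, so adding or deleting $w(\sigma)$ does not change the tail. Now apply Lemma \ref{lem:cancel} with $c=\tl$ and $\calE=\emptyset$.
\end{proof}

Write $\Delta J$ for the order complex of a poset $J$.

\begin{corollary}
\label{cor:cone}
Let $b\in X$.
\begin{itemize}
\item[$(1)$] If $\ell\geq 1$, then $\bigvee_{a\in X}\calM^\ell(X;a,b)$ is homotopy equivalent to the suspension of $\Delta J$, where $J=\{(x,t)\in X\times\Z_{\geq 0}\mid (x,t)<(b,\ell)\}$.
\item[$(2)$] If $a\neq b$ and $\ell=d(a,b)+1$, then $\MH^\ell_k(X;a,b)\cong\widetilde H_{k-2}(\Delta J)$, where $J=\{(x,t)\in X\times\Z\mid x\neq a,\ (a,0)<(x,t)<(b,\ell)\}$.
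\end{itemize}
\end{corollary}

\begin{proof}
Let $\calS$ be the family of chains ending at $(b,\ell)$. For $(1)$ take $f=0$. For $(2)$ take the space $X\smallsetminus\{a\}$ and $f=d(a,\cdot)$. In both cases $\|\calS\|$ is the cone on $\Delta J$ modulo its base, and $(1)$ follows from Proposition \ref{prop:model}.

In $(2)$, a sequence of length $\ell$ from $a$ to $b$ cannot return to $a$. Deleting its first entry therefore identifies $\MC^\ell_*(X;a,b)$ with the reduced cellular chain complex of $\|\calS\cap\calL_f\|$, up to sign and a shift of degree by one.
\end{proof}

\begin{remark}
The use of a time coordinate goes back to \cite{AI, TY}, and the use of order complexes to \cite{KY}. Keeping the chains that are not light-like is analogous to working with the length filtration of the nerve \cite{otter} in place of its graded pieces.
\end{remark}

\section{Invariance under Whitney twists}
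\label{sec:whitney}

\begin{theorem}
\label{thm:whitney}
Suppose that $X$ and $Y$ differ by a Whitney twist along an edge. Then for every $\ell\geq 0$ there is a pointed homotopy equivalence
\[
\calM^\ell(X)\simeq\calM^\ell(Y).
\]
In particular, $\MH^\ell_k(X)\cong\MH^\ell_k(Y)$ for all $k$ and $\ell$.
\end{theorem}

If $\ell\notin\Z$, both spaces are points. So we fix $\ell\in\Z_{\geq 0}$, and throughout this section all events have times in $\{0,\dots,\ell\}$. Put
\[
r(x)=\min\{d(x,p),d(x,q)\},\qquad R(x)=\max\{d(x,p),d(x,q)\}.
\]
These functions are the same for $X$ and $Y$. In both spaces, for $x,x'\in G$ and $z\in H^\circ$,
\begin{equation}
\label{eq:detour}
d(x,z)\geq r(x)+1,\qquad d(x,x')\leq r(x)+r(x')+1.
\end{equation}
Hence no point of $H^\circ$ lies between two points of $G$. Likewise, no point of $G^\circ$ lies between two points of $K\cup H^\circ$.

\subsection{Splitting by the last point outside the edge}

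\begin{definition}
Let $\sigma$ be a set of events with distinct times, not all over $K$. Let $u(\sigma)$ be its last event not over $K$. We say that $\sigma$ \emph{ends in $G$} if $u(\sigma)$ lies over $G^\circ$ and, together with the later events of $\sigma$, forms a light-like chain in $G\times\Z$ ending at time $\ell$.
\end{definition}

Let $\calS_G(X)$ be the family of chains in $X\times\{0,\dots,\ell\}$ that end in $G$. Define $\calS_H(X)$, $\calS_G(Y)$ and $\calS_H(Y)$ in the same way. By (L) and (\ref{eq:detour}), the following holds for chains $\rho\subset\sigma$.
\begin{itemize}
\item[(U)] If $\rho$ ends in $G$, then all events of $\sigma$ later than $u(\rho)$ lie over $G$, and $\sigma$ ends in $G$.
\end{itemize}

\begin{lemma}
\label{lem:split}
We have $\calM^\ell(X)\simeq\calM^\ell(K)\vee\|\calS_G(X)\|\vee\|\calS_H(X)\|$, and the same for $Y$.
\end{lemma}

\begin{proof}
The families $\calL^\ell(K)$, $\calS_G(X)$ and $\calS_H(X)$ are disjoint. Each is upward closed in $\calC_0$: the last two by (U), and the first by (L), since no point lies between $p$ and $q$. So their union $\calS$ is convex, and $\|\calS\|$ is the wedge on the right-hand side. Membership in $\calS$ depends only on the tail, and $\calS\supset\calL^\ell(X)$. Apply Proposition \ref{prop:model}.
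\end{proof}

Up to isometry, $Y$ is also obtained from $X$ by keeping $H$ fixed and regluing $G$. So the roles of $G$ and $H$ are symmetric, and it suffices to prove
\begin{equation}
\label{eq:goal}
\|\calS_G(X)\|\simeq\|\calS_G(Y)\|.
\end{equation}

\subsection{Shadows}

\begin{definition}
The \emph{shadow} of an event $v=(x,s)$ with $x\notin K$ is
\[
\sh(v)=\{t\in\Z\mid |t-s|<R(x)\}.
\]
\end{definition}

The shadow is an interval containing $s$, and it is the same for $X$ and $Y$. We have $t\notin\sh(v)$ if and only if $v$ is comparable with both $(p,t)$ and $(q,t)$. A \emph{mixed pair} consists of an event over $G^\circ$ and an event over $H^\circ$.

\begin{lemma}
\label{lem:mixed}
Let $(g,s)$, $(h,s')$ be a mixed pair.
\begin{itemize}
\item[$(1)$] If the shadows are disjoint, the pair is comparable in $X$ if and only if it is comparable in $Y$.
\item[$(2)$] If the shadows meet and the pair is comparable in $X$, then $g$ and $h$ have the same unique nearest point $k\in K$ in $X$, and $|s-s'|=d(g,k)+d(k,h)$. The same holds for $Y$.
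\end{itemize}
\end{lemma}

\begin{proof}
Put $D=R(g)+R(h)$. The shadows are disjoint if and only if $|s-s'|\geq D-1$. In either space,
\[
d(g,h)=
\begin{cases}
D & \text{if $g$ and $h$ are both equidistant from $p$ and $q$,}\\
D-2 & \text{if $g$ and $h$ have the same unique nearest point in $K$,}\\
D-1 & \text{otherwise.}
\end{cases}
\]
The first case occurs in $X$ if and only if it occurs in $Y$. Both statements follow.
\end{proof}

Let $\calR(X)\subset\calS_G(X)$ be the closed subfamily of chains in which every mixed pair has disjoint shadows. Define $\calR(Y)$ in the same way. The next proof inserts the projection of a biased point, as do the Mayer--Vietoris argument of \cite{HW} and the arguments of \cite{roff} and \cite[\S 5.2]{TY}.

\begin{lemma}
\label{lem:reduce}
The space $\|\calR(X)\|$ is a deformation retract of $\|\calS_G(X)\|$, and the same holds for $Y$.
\end{lemma}

\begin{proof}
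For $\sigma\in\calS_G(X)\smallsetminus\calR(X)$, let $c(\sigma)$ be the set of its events not over $K$. Choose, depending only on $c(\sigma)$, a mixed pair $(x,s)<(x',s')$ in it whose shadows meet. Let $k$ be the common nearest point given by Lemma \ref{lem:mixed}, and put
\[
w=w(\sigma)=(k,\ s+d(x,k))=(k,\ s'-d(k,x')).
\]
Then $(x,s)<w<(x',s')$.

We check that $\sigma\cup\{w\}$ is a chain. Let $(z,t)\in\sigma$ satisfy $(x,s)<(z,t)<(x',s')$. If $z$ is in $K$ or on the same side of $K$ as $x$, then $d(z,x')=d(z,k)+d(k,x')$, so $(z,t)\leq w$. Otherwise $d(x,z)=d(x,k)+d(k,z)$, so $w\leq(z,t)$.

Since $w$ is earlier than $u(\sigma)$, adding or deleting it preserves the property of ending in $G$. It also preserves $c(\sigma)$. So Lemma \ref{lem:cancel} applies.
\end{proof}

\subsection{Regluing along a suspension}

\begin{lemma}
\label{lem:reflection}
Let $e,v_+,v_-$ be distinct vertices, and let $\theta$ be the transposition of $v_+$ and $v_-$. Let
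\[
\calF=\calA\sqcup\calN\sqcup\calB,\qquad \calF'=\calA\sqcup\calN\sqcup\theta\calB
\]
be convex families all of whose members contain $e$. Assume the following.
\begin{itemize}
\item[(a)] $\calA\cup\calN$ and $\calN\cup\calB$ are closed in $\calF$, and $\calA\cup\calN$ and $\calN\cup\theta\calB$ are closed in $\calF'$.
\item[(b)] $\calN=\{\nu,\ \nu\cup\{v_+\},\ \nu\cup\{v_-\}\mid\nu\in\calN_0\}$ for a family $\calN_0$ of sets disjoint from $\{v_+,v_-\}$.
\end{itemize}
Then $\|\calF\|$ and $\|\calF'\|$ are homotopy equivalent as pointed spaces.
\end{lemma}

\begin{proof}
If $\calN=\emptyset$, both spaces are $\|\calA\|\vee\|\calB\|$. Assume $\calN\neq\emptyset$. Take a new vertex $e'$. For a convex family $\calE$ whose members contain $e$, let $\widehat\calE$ be the convex family of the sets
\[
\sigma\smallsetminus\{e\},\qquad\sigma,\qquad(\sigma\smallsetminus\{e\})\cup\{e'\}\qquad(\sigma\in\calE).
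\]
The members not containing $e$ form a closed subfamily, which is a cone with apex $e'$. Collapsing it gives a homotopy equivalence $\|\widehat\calE\|\to\|\calE\|$. So it is enough to compare $\|\widehat\calF\|$ and $\|\widehat{\calF'}\|$.

Put
\[
A=\|\widehat{\calA\cup\calN}\|,\qquad B=\|\widehat{\calN\cup\calB}\|,\qquad N=\|\widehat\calN\|.
\]
Since $\calN$ is closed and nonempty, it contains $\{e\}$ whenever $\calF$ or $\calF'$ does. Thus either all the spaces considered here have an added base point, or none has. By (a), $\|\widehat\calF\|$ is obtained by attaching $B$ to $A$ along the identity of $N$, and $\|\widehat{\calF'}\|$ by attaching $B$ to $A$ along $\theta:N\to N$.

Write $\{\nu\smallsetminus\{e\}\mid\nu\in\calN_0\}=\Delta\smallsetminus\Delta_0$. By (b),
\[
N=|C*\Delta|\,/\,|C*\Delta_0|,\qquad\text{where } C=\{e,e'\}*\{v_+,v_-\}\text{ is a circle.}
\]
Let $\mu$ be the transposition of $e$ and $e'$. On $N$, the maps $\theta$ and $\mu$ are induced by two reflections of $C$, so they are homotopic. Homotopic attaching maps give homotopy equivalent spaces \cite[Proposition 0.18]{hat}. Moreover $\mu$ extends to a homeomorphism of $B$. Therefore
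\[
\|\widehat{\calF'}\|\cong A\cup_\theta B\simeq A\cup_\mu B\cong A\cup_{\mathrm{id}}B=\|\widehat\calF\|.
\]

Finally, $\|\calF\|$ and $\|\calF'\|$ are connected. Indeed, the only possible $0$-cell other than the base point is $\{e\}$, and it is joined to the base point by $\{e,v_+\}$. So the equivalence can be chosen to be pointed.
\end{proof}

\subsection{Twisting one instant at a time}

We now interpolate between $\calR(X)$ and $\calR(Y)$. Let $T\subset\{0,\dots,\ell\}$. Call two distinct events \emph{$T$-compatible} according to the following rules.
\begin{itemize}
\item A mixed pair is $T$-compatible if its shadows are disjoint and it is comparable in $X$ (equivalently in $Y$).
\item An event over $H^\circ$ and an event $(k,t)$ with $k\in K$ and $t\in T$ are $T$-compatible if they are comparable in $Y$.
\item Any other pair is $T$-compatible if it is comparable in $X$.
\end{itemize}
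Compatible events have distinct times. Let $\calR_T$ be the family of sets of pairwise $T$-compatible events that end in $G$. By Lemma \ref{lem:mixed},
\[
\calR_\emptyset=\calR(X),\qquad\calR_{\{0,\dots,\ell\}}=\calR(Y).
\]
If an event over $x\in G$ is $T$-compatible with an event over $H^\circ$, their times differ by at least $r(x)+1$. This was the only property of events over $H^\circ$ needed for (U). So (U) holds for sets $\rho\subset\sigma$ of pairwise $T$-compatible events, and $\calR_T$ is convex.

\begin{proposition}
\label{prop:step}
For $t\in\{0,\dots,\ell\}\smallsetminus T$ and $T'=T\cup\{t\}$, we have $\|\calR_T\|\simeq\|\calR_{T'}\|$ as pointed spaces.
\end{proposition}

\begin{proof}
Each member of $\calR_T$ or $\calR_{T'}$ has exactly one event at time $\ell$, and both spaces split as wedges accordingly. So fix an event $e$ at time $\ell$, and let $\calF\subset\calR_T$ and $\calF'\subset\calR_{T'}$ consist of the members containing $e$. Put $v_+=(p,t)$ and $v_-=(q,t)$. We divide $\calF$ into three parts:
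\begin{itemize}
\item $\sigma\in\calB$ if $t\in\sh(v)$ for some $v\in\sigma$ over $H^\circ$;
\item $\sigma\in\calN$ if $t$ lies in no shadow of an event of $\sigma$, and $u(\sigma)$ is later than $t$;
\item $\sigma\in\calA$ otherwise.
\end{itemize}
The same rules divide $\calF'$ into $\calB'$, $\calN'$ and $\calA'$. We verify the hypotheses of Lemma \ref{lem:reflection}.

\smallskip
\emph{Step 1: if $\sigma\in\calB$ and $\rho\in\calF$ is a subset of $\sigma$, then $t$ lies in no shadow of an event of $\rho$ over $G^\circ$, and $u(\rho)$ is later than $t$.}
Let $v\in\sigma$ lie over $H^\circ$ with $t\in\sh(v)$. The events of $\sigma$ over $G^\circ$ have shadows disjoint from $\sh(v)$, which proves the first claim. By (U), $u(\rho)$ is later than $v$. The interval $\sh(v)$ contains $t$ and the time of $v$, but not the time of $u(\rho)$. This proves the second claim.

\smallskip
\emph{Step 2: $\calN$ is closed.}
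Let $\rho\in\calF$ be a subset of $\sigma\in\calN$, and write $u(\rho)=(x,s)$. We must show that $s>t$. Suppose $s\leq t$. Since $t\notin\sh(x,s)$, we have $s+R(x)\leq t$. The events of $\rho$ after $(x,s)$ lie over $K$ and continue it to a light-like chain ending at time $\ell$. So the first of them has time at most $s+R(x)$, and they have consecutive times. Hence $\rho$, and with it $\sigma$, has an event over $K$ at every time from $t$ to $\ell$. This is impossible, because $u(\sigma)$ is later than $t$.

By Steps 1 and 2, $\calN\cup\calB$ is closed. The family $\calA\cup\calN$ is closed by the definition of $\calB$. The same arguments apply to $\calF'$.

\smallskip
\emph{Step 3: $\calA'=\calA$, $\calN'=\calN$ and $\calB'=\theta\calB$.}
The notions of $T$- and $T'$-compatibility differ only for pairs $\{v,v_\pm\}$ in which $v$ lies over $H^\circ$ and $t\in\sh(v)$. This gives the first two equalities.

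Let $\sigma\in\calB$. By Step 1, every event of $\sigma$ over $G$, other than $v_\pm$, is compatible with both $v_+$ and $v_-$. An event over $H^\circ$ is $T$-compatible with $v_\pm$ if and only if it is $T'$-compatible with $v_\mp$. So $\theta\sigma$ is pairwise $T'$-compatible. Since $u(\sigma)$ is later than $t$, the set $\theta\sigma$ still contains $e$ and ends in $G$. Hence $\theta\calB\subset\calB'$, and the same argument gives $\theta\calB'\subset\calB$.

\smallskip
\emph{Step 4: condition \textup{(b)} holds.}
Let $\sigma\in\calN$. Every event of $\sigma$ other than $v_\pm$ is compatible with both $v_+$ and $v_-$, while $v_+$ and $v_-$ are not compatible with each other. Since $u(\sigma)$ is later than $t$, adding or deleting one of them preserves the property of ending in $G$.

\smallskip
If $t=\ell$, then $\calB=\emptyset$ by Step 1, and $\calF=\calF'$. If $t<\ell$, then $e\neq v_\pm$, and Lemma \ref{lem:reflection} gives $\|\calF\|\simeq\|\calF'\|$.
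\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whitney}]
Applying Proposition \ref{prop:step} for $t=0,1,\dots,\ell$ in turn gives $\|\calR(X)\|\simeq\|\calR(Y)\|$. By Lemma \ref{lem:reduce} we obtain (\ref{eq:goal}). The theorem follows from Lemma \ref{lem:split}.
\end{proof}

\section{Sycamore twists}
\label{sec:sycamore}

\subsection{Degrees zero and one}

\begin{proposition}
\label{prop:low}
If $X$ and $Y$ differ by a sycamore twist, then $\MH^\ell_k(X)\cong\MH^\ell_k(Y)$ for $k\leq 1$ and all $\ell$.
\end{proposition}

\begin{proof}
The group $\MH_0^\ell$ is free on the points if $\ell=0$, and is zero otherwise. Call an ordered pair of distinct points \emph{primitive} if no point lies between them. Then $\MH^\ell_1$ is free on the primitive pairs at distance $\ell$. We describe these pairs in $X$.

A pair with one point in $G^\circ$ and the other in $H^\circ$ is never primitive. Suppose that $z\in H^\circ$ lies between $g\in G^\circ$ and $g'\in G$. Choose $k\in K$ with $d(g,z)=d(g,k)+d(k,z)$. Then $k$ also lies between $g$ and $g'$. So a pair in $G$ that is not contained in $K$ is primitive in $X$ if and only if it is primitive in $G$. The same holds for $H$.

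A biased point $h$ satisfies $d(k,h)+d(h,k')\geq d(k,k')+2d(h,\pi(h))$ for $k,k'\in K$. So a pair in $K$ is primitive in $X$ if and only if it is primitive in the subspace $G\cup H_0$.

The same description applies to $Y$. By the definition of a sycamore twist, $X$ and $Y$ induce the same metric on $G\cup H_0$. This gives a bijection of primitive pairs that preserves distance.
\end{proof}

\subsection{An example with five points}

\begin{theorem}
\label{thm:five}
$(1)$ There are integral metric spaces $X$ and $Y$ with five points that differ by a sycamore twist and satisfy
\[
\MH^{13}_2(X)\cong\Z^2,\qquad\MH^{13}_2(Y)=0.
\]
In particular, $\calM^{13}(X)\not\simeq\calM^{13}(Y)$.

$(2)$ For each $k\geq 2$ there are finite metric spaces $X'$ and $Y'$ that differ by a sycamore twist, and a length $\ell$, such that $\MH^\ell_k(X')\neq 0$ and $\MH^\ell_k(Y')=0$.
\end{theorem}

\begin{proof}
$(1)$ Let $K=\{p,q\}$ with $d(p,q)=4$, and let $\alpha$ exchange $p$ and $q$. Let $H=\{p,q,b,h\}$ with
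\[
d(p,h)=d(q,h)=9,\qquad d(p,b)=11,\qquad d(q,b)=7,\qquad d(b,h)=2.
\]
This is a metric. The point $b$ is biased and $h$ is equidistant from $p$ and $q$. Let $G=\{p,q,g\}$ with $d(p,g)=1$ and $d(g,q)=3$. The resulting spaces $X$ and $Y$ differ by a sycamore twist. After exchanging the names of $p$ and $q$ in $Y$, both contain $H$ as above, and the remaining distances are
\[
\begin{array}{c|cccc}
 & d(g,p) & d(g,q) & d(g,h) & d(g,b)\\ \hline
X & 1 & 3 & 10 & 10\\
Y & 3 & 1 & 10 & 8
\end{array}
\]
No distance equals $13$, so $\MH^{13}_2$ is the cokernel of $\partial:\MC^{13}_3\to\MC^{13}_2$. Distances within $G$ or within $\{b,h\}$ are at most $4$, and the others are at least $7$. So a sequence of degree $2$ and length $13$ has exactly one endpoint in $G$. Reversing sequences shows that $\MH_2^{13}$ is the sum of two copies of the part starting in $G$. Writing sequences as words, the generators of this part are
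\[
X:\quad pbh,\ pqh,\ qph,\ qgh,\ qgb;\qquad\qquad Y:\quad pbh,\ pqh,\ qph,\ pgh.
\]
In both spaces,
\[
\partial(phbh)=-pbh,\qquad\partial(pqbh)=-pbh+pqh,
\]
so $pbh$ and $pqh$ are boundaries. In $Y$ we also have
\[
\partial(pgqh)=-pqh+pgh,\qquad\partial(qgph)=-qph.
\]
Hence $\MH^{13}_2(Y)=0$. In $X$ we have
\[
\partial(qgqb)=qgb,\qquad\partial(qgph)=-qph+qgh.
\]
In $X$, only $g$ lies between $q$ and $p$, and only $p$ lies between $g$ and $h$. No point lies between $p$ and $h$, or between $q$ and $g$. So $qgph$ is the only sequence whose boundary involves $qph$ or $qgh$. The part starting in $G$ is therefore $\Z$, and $\MH^{13}_2(X)\cong\Z^2$.

$(2)$ Let $E$ consist of two points at an irrational distance $\varepsilon$. Then $\MH^\lambda_j(E)\cong\Z^2$ if $\lambda=j\varepsilon$, and it is zero otherwise. Give $X'=X\times E$ and $Y'=Y\times E$ the sum metric. They differ by a sycamore twist along $(K\times E,\alpha\times\mathrm{id})$, because the points over $b$ are biased and those over $h$ have invariant distances to $K\times E$.

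Since the magnitude homology of $E$ is free, the K\"unneth theorem (\cite{BK}, \cite[\S 4.5]{TY}) gives, for any metric space $Z$,
\[
\MH^\ell_k(Z\times E)\cong\bigoplus_{i+j=k}\ \bigoplus_{\ell_1+\ell_2=\ell}\MH^{\ell_1}_i(Z)\otimes\MH^{\ell_2}_j(E).
\]
Take $\ell=13+(k-2)\varepsilon$. For integral $Z$, the right-hand side is $\MH^{13}_2(Z)\otimes\Z^2$. Now use $(1)$.
\end{proof}

\begin{remark}
Dividing all distances in $(1)$ by $4$ gives a sycamore twist along two points at distance $1$ that changes the magnitude homology. So integrality cannot be dropped from Theorem \ref{thm:whitney}, even if the sycamore condition is imposed in its place.
\end{remark}

\subsection{Graphs glued along a clique}

The last result concerns sycamore twists of graphs in the original sense of \cite{roff}. The convexity of $K$ required there is automatic for a complete subgraph.

\begin{theorem}
\label{thm:clique}
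Let $K$ be the complete graph on $n\geq 2$ vertices, and let $\alpha\neq\mathrm{id}$ be an automorphism of $K$. The following are equivalent.
\begin{itemize}
\item[$(a)$] $n=2$.
\item[$(b)$] Every sycamore twist of graphs along $(K,\alpha)$ preserves the homotopy type of $\calM^\ell$ for all $\ell$.
\item[$(c)$] Every sycamore twist along $(K,\alpha)$ of graphs with at most $2n+6$ vertices preserves the rank of $\MH^5_3$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:whitney} gives $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ is clear. Suppose $n\geq 3$. We show that $(c)$ fails.

\smallskip
\emph{The graphs.}
A permutation of at least three points that preserves every two-element subset is the identity. So we can number the vertices $k_1,\dots,k_n$ of $K$ in such a way that $\alpha$ does not preserve $\{k_1,k_2\}$. Below, $i$ ranges over $\{1,2\}$ and $j$ over $\{1,\dots,n\}$.

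Form $G$ from $K$ by adding vertices $x,a_1,a_2,g$ and edges
\[
a_1a_2,\qquad xa_i,\qquad a_ik_i,\qquad ga_i,\qquad gk_i.
\]
For a two-element set $B\subset\{1,\dots,n\}$, form $H_B$ from $K$ by adding vertices $h,y,b_1,\dots,b_n$, all edges among $y,b_1,\dots,b_n$, and the edges
\[
hk_j,\qquad b_jk_j,\qquad hb_j\ \ (j\in B).
\]
Each $b_j$ is biased. The vertices $h$ and $y$ are at distance $1$ and $2$, respectively, from every vertex of $K$. Let $Z_B$ be the union of $G$ and $H_B$ along $K$; it has $2n+6$ vertices. Put $X=Z_{\{1,2\}}$. Its sycamore twist $Y$ along $(K,\alpha)$ is $Z_B$ for some $B\neq\{1,2\}$, after renumbering the $b_j$.

\smallskip
\emph{Sequences from $x$ to $y$.}
We have $d(x,y)=4$. By Corollary \ref{cor:cone}$(2)$, $\MH^5_3(Z_B;x,y)\cong H_1(\Delta J)$, where $J$ consists of the following events.
\[
\begin{array}{c|l}
\text{time} & \text{points}\\ \hline
1 & a_1,\ a_2\\
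2 & a_1,\ a_2,\ k_1,\ k_2,\ g\\
3 & k_1,\dots,k_n,\ h,\ b_1,\ b_2\\
4 & b_1,\dots,b_n,\ y
\end{array}
\]
The elements below $(b_i,3)$ have the maximum $(k_i,2)$, and the elements above $(a_i,2)$ have the minimum $(k_i,3)$. So the events $(b_i,3)$ and $(a_i,2)$ can be deleted in turn without changing the homotopy type. What remains consists of $(g,2)$ and the two subposets
\[
N=\{(a_i,1),\ (k_i,2)\},\qquad U=\{(k_j,3),\ (h,3),\ (b_j,4),\ (y,4)\}.
\]
Every element of $N$ is below every element of $U$. The only relations in $N$ are $(a_i,1)<(k_i,2)$. The only relations in $U$ are $(k_j,3)<(b_j,4)$ for all $j$, and $(h,3)<(b_j,4)$ for $j\in B$. So $\Delta N$ has two components and $\Delta U$ has $n$ components, all contractible. Thus
\[
H_1(\Delta N*\Delta U)\cong\widetilde H_0(\Delta N)\otimes\widetilde H_0(\Delta U)\cong\Z^{n-1}.
\]
The event $(g,2)$ is comparable exactly with the events $(a_i,1)$, $(k_i,3)$ and $(b_i,4)$. Its link is homotopy equivalent to a circle, and adding it kills the class
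\[
\bigl([a_1,1]-[a_2,1]\bigr)\otimes\bigl([k_1,3]-[k_2,3]\bigr).
\]
The events $(k_1,3)$ and $(k_2,3)$ lie in the same component of $\Delta U$ exactly when $B=\{1,2\}$. So this class is zero for $X$ and primitive for $Y$, and
\begin{equation}
\label{eq:local}
\MH^5_3(X;x,y)\cong\Z^{n-1},\qquad\MH^5_3(Y;x,y)\cong\Z^{n-2}.
\end{equation}

\smallskip
\emph{Passing to the total homology.}
The neighbours of $x$ are pairwise adjacent, and so are those of $y$. So neither $x$ nor $y$ lies between two vertices. This has two consequences. First, deleting a subset $D\subset\{x,y\}$ does not change the other distances, so the graphs $X\smallsetminus D$ and $Y\smallsetminus D$ differ by a sycamore twist along $(K,\alpha)$. Second, $\MC^5_*(Z_B)$ splits according to which of $x$ and $y$ occur in a sequence. Let $W_B$ be the summand in which both occur. By inclusion--exclusion,
\begin{equation}
\label{eq:incl}
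\rank H_3(W_B)=\sum_{D\subset\{x,y\}}(-1)^{|D|}\rank\MH^5_3(Z_B\smallsetminus D).
\end{equation}
Up to reversal, a sequence in $W_B$ either runs from $x$ to $y$, or is a sequence of length $4$ from $x$ to $y$ prolonged by one edge at one end. The vertices $x$ and $y$ have $2$ and $n$ neighbours. So $W_B$ is the sum of two copies of $\MC^5_*(Z_B;x,y)$ and $2(n+2)$ shifted copies of $\MC^4_*(Z_B;x,y)$. The latter complex involves only the two geodesics $x,a_i,k_i,b_i,y$, and does not depend on $B$.

By (\ref{eq:local}), the values of (\ref{eq:incl}) for $X$ and $Y$ differ by $2$. Hence $\MH^5_3(X\smallsetminus D)$ and $\MH^5_3(Y\smallsetminus D)$ have different ranks for at least one of the four subsets $D$.
\end{proof}

\begin{remark}
For $n=3$, the proof gives a counterexample among four explicit pairs of graphs with at most twelve vertices, without singling out one of them. For a connected graph $K$ that is not complete, we do not know in general which automorphisms $\alpha$ have property $(b)$.
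\end{remark}

\end{document}
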